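\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Hilb{\mathrm{Hilb}}
\def\Conf{\mathrm{Conf}}
\def\Sym{\mathrm{Sym}}
\def\PP{\mathbb P}

\title{The closure of the family of plane point schemes of given Hilbert function:\\ the incidence problem is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero. The Hilbert functions $h_\lambda$ of the length-$n$ subschemes of $\PP^2$ are indexed by the partitions $\lambda$ of $n$ into distinct parts. The subschemes having Hilbert function $h_\lambda$ form a smooth irreducible stratum $H_\lambda$ of $\Hilb^n(\PP^2)$. The \emph{incidence problem} asks for necessary and sufficient conditions on $\lambda,\mu$ for $H_\lambda\subset\overline{H_\mu}$. It was solved by Guerimand and by De Naeghel and Van den Bergh when no Hilbert function lies strictly between $h_\lambda$ and $h_\mu$. We prove (Theorems \ref{hard} and \ref{uniform})
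\begin{uthm}
It is NP-hard to decide whether $H_\lambda\subset\overline{H_\mu}$, with $\lambda,\mu$ written in unary. This remains so when the general members of both strata are in uniform position.
\end{uthm}
\noindent Thus, unless $\mathrm P=\mathrm{NP}$, no criterion for incidence can be checked in time polynomial in $n$.

We also give a numerical condition that is necessary for incidence for all pairs $(\lambda,\mu)$. It is sufficient, for arbitrary $\lambda$, when each block of $\mu$ is the partition of a set of general points on an irreducible curve (Theorem \ref{criterion}). For these $\mu$ the problem is NP-complete. By contrast, $\overline{H_\mu}$ \emph{meets} $H_\lambda$ exactly when $h_\lambda\le h_\mu$ (Theorem \ref{weak}).
\end{abstract}

\section{Introduction}

Let $R=k[x,y,z]$, and let $Z\subset\PP^2$ be a subscheme of length $n$ with saturated ideal $I_Z$. Its Hilbert function $h_Z(d)=\dim(R/I_Z)_d$ counts the conditions that $Z$ imposes on curves of degree $d$. The functions that occur are
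\begin{equation}\label{hlambda}
h_\lambda(d)=\sum_{i=1}^{\sigma}\min\{\lambda_i,\,(d+2-i)_+\},
\end{equation}
where $\lambda=(\lambda_1>\cdots>\lambda_\sigma>0)$ is a partition of $n$ into distinct parts and $a_+=\max\{a,0\}$. We write $H_\lambda\subset\Hilb^n(\PP^2)$ for the locus where $h_Z=h_\lambda$. G.~Gotzmann showed that $H_\lambda$ is smooth and connected \cite{Go}.

By semicontinuity, $H_\lambda\subset\overline{H_\mu}$ implies $h_\lambda\le h_\mu$, but the converse is false. The problem of characterizing the pairs for which the inclusion holds is known as the incidence problem. It goes back to the Brill--Noether theory of plane ideals of J.~Brun and A.~Hirschowitz \cite{BH}, continued by M.-A.~Coppo \cite{Cop} and by Hirschowitz, O.~Rahavandrainy and C.~Walter \cite{HRW}.

F.~Guerimand \cite{Gu} added two necessary conditions. The \emph{dimension condition} is $\dim H_\lambda<\dim H_\mu$. The \emph{tangent condition} compares the dimensions $h^0(\mathcal I_Z\otimes T_{\PP^2}(d))$ for general members of the two strata. Under a technical hypothesis, he proved that these conditions suffice when $h_\lambda<h_\mu$ and no Hilbert function lies strictly between them. K.~De Naeghel and M.~Van den Bergh removed that hypothesis \cite[Theorem 1.5]{DV}. They state the general problem as open, and they report an example of Guerimand showing that the conditions do not suffice for arbitrary pairs. To our knowledge theirs is the most general result to date. More recently T.~Ma\'ndziuk \cite{Ma}, and J.~Jelisiejew and Ma\'ndziuk \cite{JM}, have studied the related question of whether one given ideal is a limit of saturated ideals.

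All the conditions just mentioned can be checked quickly from $\lambda$ and $\mu$, and one might hope to complete the list. Our first result answers the incidence problem in the negative in this sense (Theorems \ref{hard} and \ref{uniform}).

\begin{uthm}
Given partitions $\lambda,\mu$ of $n$ into distinct parts, written in unary, it is NP-hard to decide whether $H_\lambda\subset\overline{H_\mu}$. It is NP-hard already in each of the following cases:
\begin{enumerate}
\item[i.] the general member of $H_\lambda$ consists of general points on $2q$ general lines, and that of $H_\mu$ consists of general points on $q$ general conics;
\item[ii.] the general members of $H_\lambda$ and of $H_\mu$ are in uniform position.
\end{enumerate}
\end{uthm}

\noindent The reason is visible in case (i). Each conic must break into two of the lines, so the numbers of points on the lines must add in pairs to the numbers of points on the conics. Case (ii) follows by liaison.

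Our second result is an exact criterion for a class of pairs that includes those of case (i). Cut a partition into \emph{blocks} wherever two consecutive parts differ by at least three. Call a block \emph{balanced} if at most one of its consecutive differences is two. Let $\lambda$ have blocks $\lambda^1,\ldots,\lambda^r$, and for $J\subset\{1,\ldots,r\}$ let $\lambda^J$ be the partition formed by the blocks indexed by $J$. We prove (Theorem \ref{criterion})

\begin{uthm}
Let $\lambda$ be arbitrary. Suppose that the blocks $\mu^1,\ldots,\mu^q$ of $\mu$ are balanced, and that $\mu^j$ has $D_j$ parts. Then $H_\lambda\subset\overline{H_\mu}$ if and only if there are a nonnegative integer matrix $(x_{ij})$, with row sums $|\lambda^i|$ and column sums $|\mu^j|$, and sets $J_1,\ldots,J_q\subset\{1,\ldots,r\}$ such that
\[
h_{\lambda^{J_j}}(D_j)+\sum_{i\notin J_j}x_{ij}<\binom{D_j+2}{2}\qquad(1\le j\le q).
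\]
\end{uthm}

\noindent There is no restriction here on how far apart $h_\lambda$ and $h_\mu$ are. When $n=17$, for instance, the theorem finds all the strata contained in $\overline{H_\mu}$ for $36$ of the $38$ partitions $\mu$. We do not obtain a criterion for every $\mu$, and we do not know whether the unrestricted problem lies in NP.

The paper is arranged as follows. Section \ref{s2} recalls the results we use, chiefly the splitting of a scheme at a gap in its numerical character, due to E.~Davis and to Ph.~Ellia and C.~Peskine. In Section \ref{s3} we study the reduced schemes in $\overline{H_\mu}$ (Proposition \ref{split}) and the subsets of a general member of $H_\lambda$ (Proposition \ref{subsets}), and we deduce the criterion. Section \ref{s4} contains the hardness theorems. In Section \ref{s5} we determine when $\overline{H_\mu}$ meets $H_\lambda$, and we state what is left open.

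\tableofcontents

\section{Hilbert functions, strict partitions, and points on curves}\label{s2}

In Section \ref{s2A} we fix notation and state three known facts. In Section \ref{s2B} we compute the Hilbert function of a scheme from its part on a curve and its residual (Lemma \ref{residual}). In Section \ref{s2C} we pass to ordered sets of points, and we identify the closure of the stratum of a balanced block (Lemma \ref{balanced}).

\subsection{The strata $H_\lambda$ and the blocks of $\lambda$}\label{s2A}

A partition is \emph{strict} if its parts are distinct. We write $|\lambda|$ for the sum of the parts of $\lambda$ and $\sigma=\sigma(\lambda)$ for their number, and we set $h_\emptyset=0$. The parts $\lambda_i$ are the row lengths of the Castelnuovo diagram, the graph of $\Delta h_\lambda(d)=h_\lambda(d)-h_\lambda(d-1)$. The integers
\[
m_i=\lambda_i+i-1,\qquad m_1\ge\cdots\ge m_\sigma\ge\sigma,
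\]
form the \emph{numerical character} of L.~Gruson and Peskine \cite{GP}.

A plane curve of degree $t$ has Hilbert function
\[
c_t(d)=\dim R_d-\dim R_{d-t}=\sum_{i=1}^t(d+2-i)_+.
\]
From \eqref{hlambda} we read off that $h_\lambda(d)\le\min\{|\lambda|,c_\sigma(d)\}$, and that
\begin{equation}\label{ranges}
h_\lambda(d)=|\lambda|\iff d\ge\lambda_1-1,\qquad\quad h_\lambda(d)=c_\sigma(d)\iff d\le m_\sigma-1.
\end{equation}
Since $c_\sigma(\sigma)=\binom{\sigma+2}{2}-1$, every member of $H_\lambda$ lies on a curve of degree $\sigma(\lambda)$. Curves are allowed to be reducible or nonreduced.

\begin{theorem}[Known results]\label{known}\
\begin{enumerate}
\item[i.] \cite{GP,GMR,Da} The map $\lambda\mapsto h_\lambda$ is a bijection from the strict partitions of $n$ to the Hilbert functions of length-$n$ subschemes of $\PP^2$.
\item[ii.] \cite{Go} Each $H_\lambda$ is a smooth, irreducible, locally closed subvariety of $\Hilb^n(\PP^2)$.
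\item[iii.] \cite{Da}, \cite[Proposition, p.~112]{EP} Suppose that $Z\in H_\lambda$ and that $\lambda_t-\lambda_{t+1}\ge3$, that is, $m_t>m_{t+1}+1$, for some $1\le t<\sigma$. Then there is a curve $C$ of degree $t$ with $Z\cap C\in H_{(\lambda_1,\ldots,\lambda_t)}$.
\end{enumerate}
\end{theorem}

\begin{definition}[Blocks]
A strict partition is \emph{connected} if its consecutive parts differ by at most two. The \emph{blocks} of $\lambda$ are its maximal connected runs of consecutive parts. A connected partition is \emph{balanced} if at most one of its consecutive differences equals two; equivalently, $m_1-m_\sigma\le1$.
\end{definition}

\begin{example}
The partition $(9,6,4,3)$ has the balanced blocks $(9)$ and $(6,4,3)$. The smallest connected partition that is not balanced is $(5,3,1)$, which belongs to the complete intersection of two cubics. Among the $38$ strict partitions of $17$, only $(8,5,3,1)$ and $(7,5,3,2)$ have an unbalanced block.
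\end{example}

\subsection{Residuation along a curve}\label{s2B}

If $C$ has equation $f$, the \emph{residual} of $Z$ with respect to $C$ is the scheme with ideal $(I_Z:f)$. When $Z$ is reduced it is $Z\setminus C$. The next lemma is the standard residuation argument; compare \cite{GMR,EP}.

\begin{lemma}\label{residual}
Let the strict partition $\lambda=(\alpha,\beta)$ be cut after its first $t$ parts, where $1\le t<\sigma(\lambda)$. Let $Z$ be a finite scheme, let $C$ be a curve of degree $t$ with $Z\cap C\in H_\alpha$, and let $Z'$ be the residual. Then $Z\in H_\lambda$ if and only if $Z'\in H_\beta$.
\end{lemma}

\begin{proof}
By \eqref{hlambda} we have $h_\lambda(d)=h_\alpha(d)+h_\beta(d-t)$. Consider the sequence
\[
0\to\mathcal I_{Z'}(d-t)\to\mathcal I_Z(d)\to\mathcal I_{Z\cap C,\,C}(d)\to0.
\]
The space of sections of the third term has dimension $c_t(d)-h_\alpha(d)$. So whenever the sequence is exact on global sections,
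\begin{equation}\label{add}
h_Z(d)=h_\alpha(d)+h_{Z'}(d-t).
\end{equation}
Put $d_0=\alpha_t+t-2$. For $d\le d_0$ the third term has no sections, by \eqref{ranges}, so \eqref{add} holds. Since $d_0-t\ge\beta_1-1$, we have $h_\beta(d-t)=|\beta|$ for $d\ge d_0$.

If $Z'\in H_\beta$, then $H^1(\mathcal I_{Z'}(d-t))=0$ for $d\ge d_0$. Hence \eqref{add} holds for every $d$, and $Z\in H_\lambda$.

Conversely, suppose $Z\in H_\lambda$. Then $Z'$ has length $|\beta|$, and \eqref{add} gives $h_{Z'}(e)=h_\beta(e)$ for $e\le d_0-t$. Both functions have reached the value $|\beta|$ at $e=d_0-t$, so they agree for all $e$.
\end{proof}

\subsection{Ordered points and balanced blocks}\label{s2C}

Let $\Conf_n\subset(\PP^2)^n$ be the variety of $n$-tuples of distinct points. The map $\pi:\Conf_n\to\Hilb^n(\PP^2)$ is an \'etale $S_n$-cover of the open set of reduced schemes.

\begin{definition}[Ordered strata]
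We put $X_\lambda=\pi^{-1}(H_\lambda)$. If $\lambda=(\alpha^1,\ldots,\alpha^r)$ is cut in any way into runs of consecutive parts, we put
\[
P(\alpha^1,\ldots,\alpha^r)=(X_{\alpha^1}\times\cdots\times X_{\alpha^r})\cap\Conf_n.
\]
When the $\alpha^i$ are the blocks of $\lambda$, we denote this variety by $P_\lambda$.
\end{definition}

Closures of these sets are taken in $\Conf_n$. Since $\pi$ is open, $\overline{X_\lambda}=\pi^{-1}(\overline{H_\lambda})$. Also
\begin{equation}\label{closureP}
\overline{P(\alpha^1,\ldots,\alpha^r)}=(\overline{X_{\alpha^1}}\times\cdots\times\overline{X_{\alpha^r}})\cap\Conf_n.
\end{equation}

\begin{lemma}\label{dense}
The set $X_\lambda\cap P(\alpha^1,\ldots,\alpha^r)$ is open and dense in $P(\alpha^1,\ldots,\alpha^r)$. The reduced schemes are dense in $H_\lambda$.
\end{lemma}

\begin{proof}
Let $Y_i\in X_{\alpha^i}$, and choose curves $C_i\supset Y_i$ of degree $\sigma(\alpha^i)$. For general $(g_1,\ldots,g_r)\in\mathrm{PGL}_3^{\,r}$, the curve $g_iC_i$ misses $g_jY_j$ whenever $j\ne i$. By repeated use of Lemma \ref{residual}, $(g_1Y_1,\ldots,g_rY_r)\in X_\lambda$. Letting the $g_i$ tend to the identity proves density. A dense locally closed subset is open.

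Cutting $\lambda$ into single parts, and taking $Y_i$ to be $\lambda_i$ collinear points, shows that $X_\lambda\neq\emptyset$. The last assertion follows because $H_\lambda$ is irreducible.
\end{proof}

\begin{lemma}\label{balanced}
Let $\alpha$ be balanced, with $\sigma(\alpha)=D$ and $|\alpha|=N$. Then $\overline{X_\alpha}$ is irreducible, and it consists of all the $Y\in\Conf_N$ that lie on a curve of degree $D$.
\end{lemma}

\begin{proof}
Let $W\subset\Conf_N$ be the closed set of tuples lying on such a curve. It contains $X_\alpha$.

The variety $\mathcal W=\{(C,p_1,\ldots,p_N)\mid p_i\in C\}$ is the $N$-th fibre power of the universal curve over $|\mathcal O(D)|$, so it is flat over $|\mathcal O(D)|$. Hence the part of $\mathcal W$ over the smooth curves is dense. That part is irreducible, so $\mathcal W$ and $W$ are irreducible.

A set of $N$ general points on an integral curve of degree $D$ has Hilbert function $\min\{N,c_D(d)\}$, because a form that does not vanish on the curve does not vanish at its general point. This is the largest Hilbert function possible on $W$, so it is attained on a dense open subset of $W$. As $m_1-m_D\le1$, every $d$ satisfies one of the two conditions in \eqref{ranges}, and so $h_\alpha(d)=\min\{N,c_D(d)\}$. Thus $X_\alpha$ is dense in $W$.
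\end{proof}

\section{Reduced schemes in the closure of a stratum}\label{s3}

In Section \ref{s3A} we show that membership of a reduced scheme in $\overline{H_\mu}$ is decided one block of $\mu$ at a time. This leads us to the subsets of a general member of $H_\lambda$, whose Hilbert functions we compute in Section \ref{s3B}. In Section \ref{s3C} we combine the two results to obtain the criterion.

\subsection{Splitting along the blocks of $\mu$}\label{s3A}

\begin{proposition}\label{split}
Let $\mu$ have blocks $\mu^1,\ldots,\mu^q$.
\begin{enumerate}
\item[i.] $X_\mu\subset S_n\cdot P_\mu\subset\overline{X_\mu}$.
\item[ii.] A reduced scheme $Z$ lies in $\overline{H_\mu}$ if and only if it is a disjoint union $Y_1\sqcup\cdots\sqcup Y_q$ with $Y_j\in\overline{H_{\mu^j}}$ for each $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z\in H_\mu$ be reduced, with $q>1$. Theorem \ref{known}(iii) gives a curve $C$ of degree $\sigma(\mu^1)$ with $Z\cap C\in H_{\mu^1}$. By Lemma \ref{residual}, $Z\setminus C\in H_{(\mu^2,\ldots,\mu^q)}$. Induction on $q$ gives the first inclusion in (i), and Lemma \ref{dense} gives the second.

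Since $S_n$ is finite, (i) implies $\overline{X_\mu}=S_n\cdot\overline{P_\mu}$. By \eqref{closureP}, this is (ii).
\end{proof}

\subsection{Subsets of a general member of $H_\lambda$}\label{s3B}

\begin{lemma}\label{monodromy}
If $\alpha$ is connected, then $X_\alpha$ is irreducible.
\end{lemma}

\begin{proof}
Let $N=|\alpha|$ and $\sigma=\sigma(\alpha)$. The case $\sigma=1$ is covered by Lemma \ref{balanced}, so let $\sigma>1$. By Theorem \ref{known}(ii), $X_\alpha$ is smooth and $S_N$ permutes its components transitively. Since the components are disjoint, a permutation that preserves a nonempty subset of a component preserves that component. It is enough to find one component that is stable under $S_N$.

Divide $\{1,\ldots,N\}$ into consecutive intervals $E_1,\ldots,E_\sigma$ of sizes $\alpha_1,\ldots,\alpha_\sigma$. Let $W\subset\Conf_N$ be the locus where the points indexed by each $E_j$ are collinear. For $1\le i<\sigma$, let $W_i\supset W$ be the locus where the points indexed by $E_i\cup E_{i+1}$ lie on a conic and those indexed by each other $E_j$ are collinear.

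The partitions $(\alpha_j)$ and $(\alpha_i,\alpha_{i+1})$ are balanced. So by Lemma \ref{balanced} and \eqref{closureP}, $W$ and $W_i$ are irreducible, and they are the closures of
\[
P\bigl((\alpha_1),\ldots,(\alpha_\sigma)\bigr)\quad\text{and}\quad P\bigl((\alpha_1),\ldots,(\alpha_i,\alpha_{i+1}),\ldots,(\alpha_\sigma)\bigr).
\]
By Lemma \ref{dense}, $X_\alpha\cap W$ and $X_\alpha\cap W_i$ are dense in $W$ and $W_i$, hence irreducible.

Let $K$ be the component of $X_\alpha$ containing $X_\alpha\cap W$. Then $K$ contains $X_\alpha\cap W_i$, which is stable under $\Sym(E_i\cup E_{i+1})$. These groups generate $S_N$, so $K$ is stable under $S_N$.
\end{proof}

\begin{remark}
Lemma \ref{monodromy} can also be deduced from J.~Harris's theorem on the monodromy of plane sections \cite{Ha}, since every connected character belongs to a smooth connected space curve \cite{GP}. The next proof is a version of his uniform position argument, for a product of symmetric groups.
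\end{remark}

Let $\lambda$ have blocks $\lambda^1,\ldots,\lambda^r$. For $J\subset\{1,\ldots,r\}$, let $\lambda^J$ be the strict partition formed by the blocks $\lambda^i$ with $i\in J$. For $x=(x_1,\ldots,x_r)$ with $0\le x_i\le|\lambda^i|$, put
\begin{equation}\label{F}
F_\lambda(x;d)=\min_{J\subset\{1,\ldots,r\}}\Bigl(h_{\lambda^J}(d)+\sum_{i\notin J}x_i\Bigr).
\end{equation}

\begin{proposition}\label{subsets}
The variety $P_\lambda$ is irreducible. It has a dense open subset $U\subset X_\lambda$ with the following property. If $Z=(Z_1,\ldots,Z_r)\in U$, and $Y\subset Z$ contains exactly $x_i$ points of $Z_i$ for each $i$, then $h_Y(d)=F_\lambda(x;d)$ for all $d\geq 0$. The image $\pi(U)$ is dense in $H_\lambda$.
\end{proposition}

\begin{proof}
Irreducibility follows from Lemma \ref{monodromy}. For $A\subset\{1,\ldots,n\}$ let $Z_A$ be the corresponding subset of $Z$, and let $\rho_d(A)$ be the largest value of $h_{Z_A}(d)$ on $P_\lambda$. Only the degrees $d\le n$ matter. So all these largest values are attained at once on a dense open set $U$, and by Lemma \ref{dense} we may take $U\subset X_\lambda$. By Proposition \ref{split}(i) and Lemma \ref{dense}, $\pi(U)$ is dense in $H_\lambda$.

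Let $B_i\subset\{1,\ldots,n\}$ index the points of $Z_i$, and let $B_J=\bigcup_{i\in J}B_i$. The projection of $P_\lambda$ to $P(\lambda^i:i\in J)$ is dominant, so Lemma \ref{dense} gives
\begin{equation}\label{BJ}
\rho_d(B_J)=h_{\lambda^J}(d).
\end{equation}
The group $\prod_i\Sym(B_i)$ preserves $P_\lambda$, and therefore preserves the function $\rho_d$.

Fix $Z\in U$ and $d\ge 0$. Then $\rho_d(A)$ is the dimension of the span of the evaluation functionals $e_p\in R_d^*$, $p\in A$. Put $x_i=|A\cap B_i|$. Subadditivity and \eqref{BJ} give $\rho_d(A)\le F_\lambda(x;d)$.

For the opposite inequality, let $A_0$ be the union of the minimal dependent subsets of $A$. Then
\[
\rho_d(A)=\rho_d(A_0)+|A\setminus A_0|.
\]
Let $J=\{i\mid A_0\cap B_i\ne\emptyset\}$, so that $A_0\subset B_J$. Suppose that $i\in J$ and $p'\in B_i\setminus A_0$. Choose $p\in A_0\cap B_i$ and a minimal dependent set $K\subset A_0$ containing $p$. The transposition of $p$ and $p'$ preserves $\rho_d$, so $(K\setminus\{p\})\cup\{p'\}$ is also a minimal dependent set. Hence $e_{p'}$ lies in the span of the functionals indexed by $A_0$.

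It follows that $\rho_d(A_0)=\rho_d(B_J)$. As $|A\setminus A_0|\ge\sum_{i\notin J}x_i$, we conclude from \eqref{BJ} that $\rho_d(A)\ge F_\lambda(x;d)$.
\end{proof}

When $\lambda$ is connected, \eqref{F} reads $h_Y(d)=\min\{|Y|,h_\lambda(d)\}$. Thus the general member of $H_\lambda$ is then in \emph{uniform position}: subsets of equal size have equal Hilbert functions.

\subsection{The incidence criterion}\label{s3C}

\begin{definition}[Distributions]
Let $\lambda$ and $\mu$ be strict partitions of $n$, with blocks $\lambda^1,\ldots,\lambda^r$ and $\mu^1,\ldots,\mu^q$. A \emph{distribution} is an $r\times q$ matrix $(x_{ij})$ of nonnegative integers with row sums $|\lambda^i|$ and column sums $|\mu^j|$. We write $x_{\bullet j}$ for its $j$-th column, and we put $D_j=\sigma(\mu^j)$.
\end{definition}

\begin{theorem}\label{criterion}
Consider the following statements.
\begin{enumerate}
\item[i.] $H_\lambda\subset\overline{H_\mu}$.
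\item[ii.] There is a distribution with $F_\lambda(x_{\bullet j};d)\le h_{\mu^j}(d)$ for all $j$ and all $d\geq 0$.
\item[iii.] There are a distribution and sets $J_1,\ldots,J_q\subset\{1,\ldots,r\}$ with
\begin{equation}\label{crit}
h_{\lambda^{J_j}}(D_j)+\sum_{i\notin J_j}x_{ij}<\binom{D_j+2}{2}\qquad(1\le j\le q).
\end{equation}
\end{enumerate}
For all $\lambda$ and $\mu$ we have {\rm(i)} $\Rightarrow$ {\rm(ii)} $\Rightarrow$ {\rm(iii)}. If every block of $\mu$ is balanced, the three statements are equivalent.
\end{theorem}

\begin{proof}
Let $U$ be as in Proposition \ref{subsets}. Assume (i), and take $Z=(Z_1,\ldots,Z_r)\in U$. By Proposition \ref{split}, $Z=Y_1\sqcup\cdots\sqcup Y_q$ with $Y_j\in\overline{H_{\mu^j}}$. The numbers $x_{ij}=|Z_i\cap Y_j|$ form a distribution. Proposition \ref{subsets} and semicontinuity give $F_\lambda(x_{\bullet j};d)=h_{Y_j}(d)\le h_{\mu^j}(d)$, which is (ii).

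Since $h_{\mu^j}(D_j)<\binom{D_j+2}{2}$, statement (ii) implies (iii).

Now assume (iii), and suppose that the blocks of $\mu$ are balanced. Divide any $Z\in U$ into subsets $Y_j$ with $|Z_i\cap Y_j|=x_{ij}$. By Proposition \ref{subsets} and \eqref{crit}, $Y_j$ lies on a curve of degree $D_j$. Then $Y_j\in\overline{H_{\mu^j}}$ by Lemma \ref{balanced}, and $\pi(Z)\in\overline{H_\mu}$ by Proposition \ref{split}. Since $\pi(U)$ is dense in $H_\lambda$, this proves (i).
\end{proof}

\begin{example}
Let $\mu=(5,2,1)$, with blocks $(5)$ and $(2,1)$. For $\lambda=(6,2)$, the distribution $\left(\begin{smallmatrix}5&1\\0&2\end{smallmatrix}\right)$ satisfies \eqref{crit} with $J_1=\{1\}$ and $J_2=\emptyset$. So $H_\lambda\subset\overline{H_\mu}$.

For $\lambda=(5,3)$ there is a single block, and the left side of \eqref{crit} for $j=1$ is $5$ or $3$, while the right side is $3$. So $H_\lambda\not\subset\overline{H_\mu}$, although $h_\lambda\le h_\mu$.
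\end{example}

\section{The complexity of the incidence problem}\label{s4}

In Section \ref{s4A} we specialize Theorem \ref{criterion} to lines and conics, where it becomes a matching problem for integers. In Section \ref{s4B} we deduce that incidence is NP-hard. In Section \ref{s4C} we carry the result over to connected partitions by liaison. Throughout, partitions are written in unary, so ``polynomial'' means polynomial in $n$.

\subsection{Points on lines and points on conics}\label{s4A}

For an integer $b\ge3$, let $\kappa(b)$ be the balanced partition of $b$ with two parts. It is $(\frac{b+1}2,\frac{b-1}2)$ for odd $b$, and $(\frac b2+1,\frac b2-1)$ for even $b$.

\begin{proposition}\label{conics}
Let $a_1>\cdots>a_{2q}>5q$ and $b_1>\cdots>b_q\ge3$ be integers with $\sum a_i=\sum b_j$. Suppose that $a_i-a_{i+1}\ge3$ and $b_j-b_{j+1}\ge10$ throughout. Put
\[
\lambda=(a_1,\ldots,a_{2q}),\qquad\mu=(\kappa(b_1),\ldots,\kappa(b_q)).
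\]
Then $H_\lambda\subset\overline{H_\mu}$ if and only if the $a_i$ can be divided into $q$ pairs whose sums are $b_1,\ldots,b_q$.
\end{proposition}

\begin{proof}
By the spacing conditions, the blocks of $\lambda$ are the $(a_i)$ and those of $\mu$ are the $\kappa(b_j)$. So Theorem \ref{criterion} applies, with every $D_j=2$. By \eqref{hlambda}, $h_{\lambda^J}(2)$ is $0,3,5$ for $|J|=0,1,2$, and it is $6$ for $|J|\ge3$. Hence \eqref{crit} implies
\[
|J_j|\le2,\qquad\sum_{i\notin J_j}x_{ij}\le5,\qquad\text{and}\qquad\sum_{i\notin J_j}x_{ij}=0\ \text{ if }|J_j|=2.
\]

Suppose that \eqref{crit} holds. If an index $i$ belonged to no $J_j$, we would have $a_i=\sum_jx_{ij}\le5q$, contrary to hypothesis. So the $q$ sets $J_j$ cover the $2q$ indices, and they must be disjoint pairs. Column $j$ is then supported on $J_j$. Therefore $x_{ij}=a_i$ for $i\in J_j$, and $b_j=\sum_{i\in J_j}a_i$.

Conversely, given pairs $J_j$ with these sums, put $x_{ij}=a_i$ for $i\in J_j$ and $x_{ij}=0$ otherwise. This distribution satisfies \eqref{crit}.
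\end{proof}

\begin{example}\label{ex62}
Let $n=62$ and $\lambda=(20,17,14,11)$. Since $37=20+17$ and $25=14+11$, the stratum $H_\lambda$ lies in the closure of $H_{(19,18,13,12)}$. It does not lie in the closure of $H_\mu$ for $\mu=(19,17,14,12)$, because no two parts of $\lambda$ add to $36$.

The earlier necessary conditions do not detect this. The difference $\delta=h_\mu-h_\lambda$ is $1$ in degrees $14,\ldots,18$ and $0$ elsewhere. The dimensions are $\dim H_\lambda=62+4\cdot2=70$ and $\dim H_\mu=62+2\cdot5=72$. Let $\beta_d$ count the minimal relations of degree $d$ of the ideal of a general member. These relations have degrees $15,17,19,21$ for $\lambda$, and $17,20$ for $\mu$. By \cite[Proposition 3.3.1]{DV}, the tangent condition asks that
\[
3\delta(d+1)-\delta(d)+\beta_{d+3}(\lambda)-\beta_{d+3}(\mu)\ge0\quad\text{for all }d.
\]
The left side takes the values $1,3,2,2,3,1$ for $d=12,\ldots,17$, and it vanishes otherwise.
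\end{example}

\subsection{Triangles in a tripartite graph}\label{s4B}

We use the theorem of C.~Colbourn \cite{Col}, based on work of I.~Holyer \cite{Ho}, that it is NP-complete to decide whether the edges of a tripartite graph can be partitioned into triangles. The strong NP-hardness of numerical matching with distinct integers is due to H.~Hulett, T.~Will and G.~Woeginger \cite{HWW}. For completeness we write out an encoding of the same kind as theirs.

\begin{theorem}\label{hard}
For pairs $(\lambda,\mu)$ in which every block of $\mu$ is balanced, the problem of deciding whether $H_\lambda\subset\overline{H_\mu}$ is NP-complete. It is NP-hard already for the pairs of Proposition \ref{conics}. In particular the incidence problem is NP-hard.
\end{theorem}

\begin{proof}
The distribution and the sets $J_j$ in Theorem \ref{criterion}(iii) form a certificate that can be checked in polynomial time. So the problem is in NP.

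Let $\Gamma$ be a tripartite graph with at least one edge. Label its vertices by $1,\ldots,M-1$, and let $u,v,w$ denote vertices of the first, second and third class. We may assume that the same number $q<M^2$ of edges joins each two classes, since otherwise there is no partition into triangles. To the edges we attach the integers
\[
a(uv)=M^3+uM^2+vM,\qquad a(vw)=3M^3-vM+w,
\]
\[
b(uw)=4M^3+uM^2+w.
\]
These $3q$ integers are distinct, and
\[
M^3<a(uv)<2M^3,\qquad 3M^3-M^2<a(vw)<3M^3,\qquad 4M^3<b(uw)<5M^3.
\]
The sum of two numbers $a(uv)$ is less than $4M^3$, and the sum of two numbers $a(vw)$ exceeds $5M^3$. So if two of the $a$'s add to one of the $b$'s, the equation has the form $a(uv)+a(v'w)=b(u'w')$, that is,
\[
(u-u')M^2+(v-v')M+(w-w')=0.
\]
Reducing modulo $M$ twice, we see that this holds exactly when $w=w'$, $v=v'$ and $u=u'$. This says that the three edges form a triangle.

Hence the edges of $\Gamma$ can be partitioned into triangles if and only if the $2q$ numbers $a$ can be divided into pairs whose sums are the $q$ numbers $b$. In particular we may assume that the $a$'s and the $b$'s have the same total.

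Multiply all the numbers by $10$, and list the $a$'s and the $b$'s in decreasing order. Consecutive terms now differ by at least $10$, and each $a$ exceeds $10M^3>5q$. So Proposition \ref{conics} applies. It yields partitions $\lambda,\mu$ of an integer $n<50M^5$, computable in time polynomial in $M$, such that $H_\lambda\subset\overline{H_\mu}$ if and only if $\Gamma$ has the required partition.
\end{proof}

\subsection{Liaison, and points in uniform position}\label{s4C}

The schemes in Proposition \ref{conics} lie on reducible curves, and one might expect the difficulty to disappear for connected partitions. We show that the connected case is as hard as the general one. That linkage carries families to families is a standard principle; see \cite{Kl}.

Fix $a=n+2$, and let $h_{a,a}$ be the Hilbert function of a complete intersection of two curves of degree $a$. Suppose that such a complete intersection is reduced, and is the disjoint union of $Z$ and $Z^*$, with $|Z|=n$. The Cayley--Bacharach theorem \cite{DGO} states that
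\begin{equation}\label{CB}
h_{Z^*}(d)=h_{a,a}(d)-n+h_Z(2a-3-d)\qquad\text{for all }d.
\end{equation}

Every reduced $Z$ of length $n$ lies in such a complete intersection. Indeed, $\mathcal I_Z(a)$ is generated by its sections. So two general sections meet transversally at the points of $Z$, and by Bertini's theorem they meet transversally elsewhere.

It follows that, for each strict partition $\lambda$ of $n$, formula \eqref{CB} with $h_Z=h_\lambda$ defines the Hilbert function of a strict partition $\lambda^*$ of $a^2-n$. This partition can be computed in polynomial time.

\begin{proposition}\label{link}
Let $\lambda,\mu$ be strict partitions of $n$. Then $\lambda^*$ and $\mu^*$ are connected, and
\[
H_\lambda\subset\overline{H_\mu}\iff H_{\lambda^*}\subset\overline{H_{\mu^*}}.
\]
\end{proposition}

\begin{proof}
\emph{Connectedness.} Taking differences in \eqref{CB} gives
\[
\Delta h_{\lambda^*}(d)=\Delta h_{a,a}(d)-\Delta h_\lambda(e),\qquad e=2a-2-d.
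\]
For $0\le d\le a-1$ we have $e\ge n$, so $\Delta h_{\lambda^*}(d)=d+1$. For $a-1\le d\le2a-2$ we have $\Delta h_{\lambda^*}(d)=e+1-\Delta h_\lambda(e)$. This is zero for $e\le\sigma(\lambda)-1$. It is strictly increasing in $e$ for $e\ge\sigma(\lambda)-1$, where $\Delta h_\lambda$ is nonincreasing. Thus $\Delta h_{\lambda^*}$ rises strictly to $a$ and then falls strictly to zero.

On the other hand, let $\nu$ be any strict partition, with character $(m_i)$. Then $\Delta h_\nu(d)=\#\{i\mid m_i>d\}$ for $d\ge\sigma(\nu)-1$. A gap $m_t\ge m_{t+1}+2$ therefore makes $\Delta h_\nu$ equal to $t>0$ in the two consecutive degrees $m_{t+1}$ and $m_{t+1}+1$. So $\lambda^*$ has no gap, and likewise $\mu^*$ has none.

\emph{Incidence.} Let $\mathcal Y$ be the variety of pairs $(Z,\Lambda)$, where $Z$ is reduced of length $n$ and $\Lambda\subset(I_Z)_a$ is a pencil whose base scheme $B_\Lambda$ is finite and reduced. Since $h_Z(a)=n$ for every $Z$, this is an open subset of a Grassmann bundle. Hence the projection $p:\mathcal Y\to\Hilb^n(\PP^2)$ is open. Its image is the set of all reduced schemes.

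Let $V\subset\Hilb^{a^2-n}(\PP^2)$ be the locally closed locus where $\dim(I_{Z'})_a=2$, with its reduced structure. Let $V^\circ\subset V$ be the open subset where the pencil $(I_{Z'})_a$ has a finite reduced base scheme.

For $(Z,\Lambda)\in\mathcal Y$ put $Z^*=B_\Lambda\setminus Z$. Since $h_Z(a-3)=n$, formula \eqref{CB} shows that $(I_{Z^*})_a=\Lambda$. So $(Z,\Lambda)\mapsto Z^*$ maps $\mathcal Y$ to $V^\circ$, with inverse
\[
Z'\longmapsto(B_\Lambda\setminus Z',\Lambda),\qquad\Lambda=(I_{Z'})_a.
\]
Both maps are morphisms: the spaces $(I_{Z'})_a$ form a vector bundle on $V$, and the complement of a finite \'etale subfamily of a finite \'etale family is again finite \'etale. Thus $\mathcal Y\cong V^\circ$.

By \eqref{CB}, this isomorphism takes $p^{-1}(H_\lambda)$ onto $V^\circ\cap H_{\lambda^*}$. We have $H_{\lambda^*}\subset V$, so $V^\circ\cap H_{\lambda^*}$ is a nonempty open subset of the irreducible variety $H_{\lambda^*}$. The same holds for $\mu$. Therefore $H_{\lambda^*}\subset\overline{H_{\mu^*}}$ if and only if
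\[
p^{-1}(H_\lambda)\subset\overline{p^{-1}(H_\mu)}=p^{-1}(\overline{H_\mu}),
\]
where the equality holds because $p$ is open. This inclusion says that every reduced member of $H_\lambda$ lies in $\overline{H_\mu}$. By Lemma \ref{dense} it is equivalent to $H_\lambda\subset\overline{H_\mu}$.
\end{proof}

\begin{theorem}\label{uniform}
The incidence problem reduces in polynomial time to its restriction to pairs of connected partitions. Hence it is NP-hard to decide whether $H_\lambda\subset\overline{H_\mu}$, even when the general members of both strata are in uniform position.
\end{theorem}

\begin{proof}
Combine Proposition \ref{link}, Theorem \ref{hard}, and the observation following Proposition \ref{subsets}.
\end{proof}

\section{Meeting a stratum and containing it}\label{s5}

In Section \ref{s5A} we show that the weaker question, whether $\overline{H_\mu}$ meets $H_\lambda$, has a simple answer. In Section \ref{s5B} we collect the consequences for the incidence problem.

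\subsection{When does $\overline{H_\mu}$ meet $H_\lambda$?}\label{s5A}

The next proof uses a collision of points along parallel lines, of the kind familiar from Hirschowitz's work \cite{Hi}. We have not found the statement in the literature.

\begin{theorem}\label{weak}
Let $\lambda,\mu$ be strict partitions of $n$. Then $\overline{H_\mu}\cap H_\lambda\ne\emptyset$ if and only if $h_\lambda\le h_\mu$.
\end{theorem}

\begin{proof}
Necessity is semicontinuity. Suppose that $h_\lambda\le h_\mu$. We first show that $\lambda$ dominates $\mu$. For a strict partition $\nu$ of $n$, extended by zeros, and for all $t$ and $d$, formula \eqref{hlambda} gives
\begin{equation}\label{dom}
n-h_\nu(d)=\sum_i\bigl(\nu_i-(d+2-i)_+\bigr)_+\ \ge\ \sum_{i\le t}\bigl(\nu_i-(d+2-i)_+\bigr).
\end{equation}
Let $(m_i)$ be the character of $\lambda$, let $t\le\sigma(\lambda)$, and take $d=m_t-1$. For $i\le\sigma(\lambda)$ we have $\lambda_i-(d+2-i)_+=\min\{\lambda_i,m_i-m_t\}$. This is nonnegative for $i\le t$ and nonpositive for $i>t$. So \eqref{dom} is an equality for $\nu=\lambda$. Comparing with \eqref{dom} for $\nu=\mu$ gives $\sum_{i\le t}\lambda_i\ge\sum_{i\le t}\mu_i$, as claimed.

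Let $\lambda'$ be the conjugate of $\lambda$. By the Gale--Ryser theorem \cite{Ga,Ry}, the dominance implies that there is a matrix $(\epsilon_{jc})$ of zeros and ones with row sums $\mu_j$ and column sums $\lambda'_c$. Choose distinct scalars $\xi_c$ and distinct scalars $\eta_j$. For $s\in k$ define a subscheme of the affine plane by
\[
Z_s=\bigsqcup_c\,\mathrm{Spec}\ k[x,y]\Big/\Bigl(x-\xi_c,\ \prod_{j:\,\epsilon_{jc}=1}(y-s\eta_j)\Bigr).
\]
This is a flat family of length $n$.

For $s\ne0$, the scheme $Z_s$ has exactly $\mu_j$ points on the line $y=s\eta_j$. So $Z_s\in H_\mu$ by Lemma \ref{residual}. The scheme $Z_0$ is the union of the schemes with ideals $(x-\xi_c,y^{\lambda'_c})$. Its $(i-1)$-st residual with respect to the line $y=0$ meets that line in $\#\{c\mid\lambda'_c\ge i\}=\lambda_i$ points. So $Z_0\in H_\lambda$, again by Lemma \ref{residual}.
\end{proof}

\subsection{What remains of the incidence problem?}\label{s5B}

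\noindent{\bf A.} Unless $\mathrm P=\mathrm{NP}$, there is no necessary and sufficient condition for $H_\lambda\subset\overline{H_\mu}$ that can be checked in polynomial time (Theorem \ref{hard}). In particular the dimension and tangent conditions cannot then be completed by finitely many further conditions of that kind.

\medskip\noindent{\bf B.} Unless $\mathrm{NP}=\mathrm{coNP}$, even an infinite family of necessary conditions cannot be sufficient, if a violation of the family always has a certificate verifiable in polynomial time. Such a family would place an NP-hard problem in coNP.

\medskip\noindent{\bf C.} When the blocks of $\mu$ are balanced, Theorem \ref{criterion} is a complete answer for every $\lambda$. By Theorem \ref{hard}, the search for a distribution that it requires cannot be replaced by a polynomial-time test unless $\mathrm P=\mathrm{NP}$.

\medskip\noindent{\bf D.} When $\mu$ is connected, condition (ii) of Theorem \ref{criterion} is just $h_\lambda\le h_\mu$. Applying Proposition \ref{link} to Example \ref{ex62} shows that it is not sufficient for unbalanced blocks.

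\medskip\noindent{\bf Problem.} Is the unrestricted incidence problem in NP? By Proposition \ref{link}, it would be enough to find certificates of polynomial size for the incident pairs of connected partitions.

\end{document}
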